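\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\Cc}{C_c^\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Invisible perturbations of arbitrary conductivities]{Invisible perturbations of arbitrary conductivities for finitely many measurements in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any dimension $d\ge2$, every bounded and uniformly positive conductivity has an isotropic perturbation, supported in any prescribed open set, which a given finite system of electrodes cannot detect. If $d=2$, or if the conductivity is Lipschitz in a ball, much more is true: any finite family of potentials is left unchanged everywhere outside the ball by some smooth and arbitrarily small relative perturbation. Under the same assumption, any inclusion in a ball can be hidden exactly from finitely many currents by an isotropic shell.
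\end{abstract}

\maketitle

\section{Introduction}
In \emph{electrical impedance tomography} (EIT) one drives currents through the boundary of a body $D\subset\R^d$, $d\ge2$, records the induced voltages, and tries to recover the conductivity $\sigma$ in
\begin{equation}\label{basic}
\div(\sigma\nabla u)=0\quad\mbox{in }D.
\end{equation}
The \emph{continuum model} (CM) allows arbitrary current densities on $\partial D$. An actual device has finitely many electrodes. It is described by the \emph{complete electrode model} (CEM) \cite{SCI} or, when the electrodes are small, by the \emph{point electrode model} (PEM) \cite{HHH}.

Chesnel, Hyv\"onen and Staboulis \cite{CHS} proved that if $D$ is a smooth simply connected planar domain and the reference conductivity is $\sigma^0\equiv1$, then every subdomain supports a nonzero perturbation that is invisible to a given finite set of point electrodes. In this work we remove the restrictions on the dimension, the topology, the reference conductivity and the electrode model, and we strengthen the notion of invisibility. The results are the following.
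\begin{itemize}
\item For every $d\ge2$ and every bounded, uniformly positive $\sigma^0$, each open subset of $D$ supports an invisible perturbation (Theorem~\ref{thmAll}).
\item Suppose that $d=2$, or that $\sigma^0$ is Lipschitz in a ball. Given finitely many potentials, there is $\kappa\not\equiv0$, smooth, supported in that ball and as small as we wish, such that passing from $\sigma^0$ to $(1+\kappa)\sigma^0$ does not change these potentials \emph{anywhere} outside the ball (Theorem~\ref{thmSmall}). Thus finitely many currents do not determine the conductivity even if the voltages are measured on all of $\partial D$.
\item Under the same assumption, one may instead prescribe the perturbed conductivity arbitrarily in a smaller concentric ball (Theorem~\ref{thmCloak}).
\end{itemize}

Let us compare these statements with what is known. The full boundary map determines bounded conductivities in the plane \cite{AP}, and smooth \cite{SU} or Lipschitz \cite{CR} conductivities when $d\ge3$. In the plane, countably many point electrodes suffice for conductivities equal to one near the boundary \cite{HPS}. Finitely many measurements suffice in various finite-dimensional classes \cite{AlSa,Har19}, and a single current identifies all piecewise polynomial conductivities \cite{Har26}. On the side of nonuniqueness, there is a large literature on inclusions in a homogeneous medium that are neutral to uniform fields \cite{JKLS}, and on concentric structures that are neutral to harmonic polynomials up to a given degree \cite{AKLL,SD}. Cloaking by a change of variables \cite{GLU} requires singular anisotropic media; its regular \cite{KSVW} and isotropic \cite{GKLU} versions are approximate. Recently, special pairs of bounded measurable conductivities with the same full boundary map were constructed for $d=3$ in \cite{OAI} and for $d\ge3$ in \cite{CJLT}. The preprint \cite{OAI} also shows that for $d=3$, under smoothness and rank conditions, a matrix conductivity can be replaced by a bounded measurable scalar one while preserving \emph{two} Cauchy pairs. We know of no earlier result that preserves an arbitrary finite number of Cauchy pairs of a prescribed conductivity, even for $\sigma^0\equiv1$.

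The fixed point method of \cite{CHS}, which goes back to work on waveguides (see \cite{BN}), requires the products $\nabla u_i\cdot\nabla u_j$ of the reference potentials to be linearly independent. This already fails for $u_1=x_1$, $u_2=x_2$. Counting dimensions does not help, since a level set through a critical point may reduce to that point. We show that each direction missed by the linearized measurement map is reached at second order, with both signs. The use of the index of the Hessian for such a purpose comes from control theory \cite[Chapter~20]{AS}. It allows us to build tiny inclusions with a nearly prescribed response. Preserving whole potentials is an infinite set of conditions, which we meet by arranging these inclusions on a convergent sequence of concentric spheres, each layer halving the remaining error. For rough conductivities in dimension $d\ge3$ we use thin conducting wires instead. That such wires produce nonlocal interactions is well known in homogenization; see \cite{CS} and its references.

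The paper is arranged as follows. Section~\ref{sec:setting} describes the measurements and recalls the doubling property of solutions. Section~\ref{sec:scheme} presents the layer-by-layer scheme, assuming a local lemma. Section~\ref{sec:neutral} proves this lemma and then Theorems~\ref{thmSmall} and~\ref{thmCloak}. Rough conductivities and Theorem~\ref{thmAll} are treated in Section~\ref{sec:rough}.

\section{Setting}\label{sec:setting}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. A \emph{conductivity} is a real scalar function in $L^\infty$ with positive essential infimum. We fix a reference conductivity $\sigma^0$ on $D$ and compare it with conductivities $\sigma$ such that $\sigma-\sigma^0$ has compact support in $D$. Balls are open, $B_r=B(0,r)$, and $\mu b$ is the ball concentric with $b$ whose radius is $\mu$ times that of $b$. The space $S^n$ of real symmetric $n\times n$ matrices carries the Frobenius product $\alpha\cdot\beta$. Unless another coefficient is specified, a \emph{solution} is a weak solution of $\div(\sigma^0\nabla v)=0$. We put
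\[
\|v\|_O=\Big(\int_O\sigma^0|\nabla v|^2\Big)^{1/2}
\]
and denote by $H(O)$ the Hilbert space of solutions in $O$ with $\|v\|_O<\infty$, modulo constants.

Let $u_1,\dots,u_N\in H^1_{\rm loc}(D)$ be the reference potentials produced by $N$ current patterns. In the CM these are any mean-free elements of $H^{-1/2}(\partial D)$, and in the CEM they are net currents through the electrodes. In the PEM they are the differences $\delta_i-\delta_0$ of Dirac masses at the electrodes; in order that this model be defined, $\partial D$ is then smooth and $\sigma^0$ is smooth near $\partial D$. For the CM and the PEM, set $\mathcal X=H^1(D)/\R$ and $\mathcal E(\varphi,\varphi)=\|\varphi\|_D^2$. For the CEM, an element of $\mathcal X$ also includes electrode voltages $\Phi_l$, and $\mathcal E(\varphi,\varphi)$ has the additional terms $\int|\varphi-\Phi_l|^2/z_l$, integrated over the electrodes, where $z_l>0$ are the contact resistances \cite{SCI}. In all cases the potential for $\sigma$ is $u_i+w_i$, where $w_i\in\mathcal X$ is determined by
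\begin{equation}\label{scattered}
\mathcal E(w_i,\varphi)+\int_D(\sigma-\sigma^0)\nabla(u_i+w_i)\cdot\nabla\varphi=0\qquad\mbox{for all }\varphi\in\mathcal X.
\end{equation}
Pairing the change in voltage with the currents gives the symmetric matrix of relative measurements
\[
\mathscr M_{ij}(\sigma)=\int_D(\sigma^0-\sigma)\nabla(u_i+w_i)\cdot\nabla u_j;
\]
see \cite[Section~2]{CHS} for the PEM. Since \eqref{scattered} is an Euler--Lagrange equation, for $u=\sum c_iu_i$ we have
\begin{equation}\label{varprin}
-c^\top\mathscr M(\sigma)c=\min_{\varphi\in\mathcal X}\Big\{\mathcal E(\varphi,\varphi)+\int_D(\sigma-\sigma^0)|\nabla(u+\varphi)|^2\Big\}.
\end{equation}

We call $\sigma$ \emph{invisible} if $\mathscr M(\sigma)=0$. We call it \emph{neutral} for $u_1,\dots,u_N$ in a ball $B\Subset D$ if there is a compact set $K\subset B$ such that $\sigma=\sigma^0$ outside $K$ and each $u_i$ can be modified on $K$ so as to become an $H^1_{\rm loc}$ solution of \eqref{basic}. In this case the modification is the solution $w_i$ of \eqref{scattered}. Hence voltages and currents are unchanged on the whole of $\partial D$, and in particular $\sigma$ is invisible.

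Our neutral conductivities are constructed under the following assumption, in which the origin is an arbitrary point of $D$:
\begin{equation}\label{H}\tag{H}
B_R\Subset D,\quad\mbox{and either } d=2 \mbox{ or }\sigma^0\mbox{ is Lipschitz in }B_R.
\end{equation}
We use it only through a classical quantitative form of unique continuation. Say that $v$ is \emph{$A$-doubling} in a ball $B$ if $\|v\|_{2b}\le A\|v\|_b$ for all balls $b$ with $2b\subset B$. By connectedness, such a function is constant in $B$ as soon as it is constant in a smaller ball.

\begin{lemma}\label{lemDoubling}
Assume \eqref{H}. For every $A$ there is $A'$ with the following property. If $4b\subset B_R$ and $v\in H(4b)$ satisfies $\|v\|_{4b}\le A\|v\|_b$, then $v$ is $A'$-doubling in $2b$.
\end{lemma}
\begin{proof}
We recall how this follows from standard results. Rescale so that $b=B_1$ and $\|v\|_b=1$.

If $\sigma^0$ is Lipschitz, the normalized solutions form, modulo constants, a precompact set in $C^1(\overline{B_3})$. Their limits are nonconstant solutions of equations with Lipschitz coefficients. By unique continuation, $\|v\|_{B(y,1/8)}$ is bounded below for $y\in B_2$, and the frequency function of $w=v-v(y)$ about $y$ is bounded above at radius $1$. The monotonicity theorem of Garofalo and Lin \cite{GL} then gives $\|w\|_{L^2(B(y,2s))}\le C\|w\|_{L^2(B(y,s))}$ for $s\le1/2$. For $s\le1/8$, Caccioppoli's inequality and the interior gradient estimate yield
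\[
\|v\|_{B(y,2s)}\le Cs^{-1}\|w\|_{L^2(B(y,4s))}\le Cs^{-1}\|w\|_{L^2(B(y,s/2))}\le C\|v\|_{B(y,s)}.
\]
Larger balls are covered by the lower bound.

If $d=2$, let $v^*$ be the stream function of $v$. The map $v+iv^*$ is quasiregular with Jacobian $\sigma^0|\nabla v|^2$. It factors as $F\circ\chi$, where $F$ is holomorphic and $\chi$ is a quasiconformal map of $B_4$ onto the unit disk with $\chi(0)=0$; moreover $\chi$ is quasisymmetric, with a modulus depending only on the ellipticity \cite{AIM}. We have $\|v\|_O^2=\int_{\chi(O)}|F'|^2$, and $\chi(B_2)$ lies in a fixed compact subset of the disk. So $F'$ belongs to a compact family of nonzero holomorphic functions. As $\log\int_{B(z,s)}|F'|^2$ is convex in $\log s$, the measures $|F'|^2dx$ are uniformly doubling on compact subsets of the disk. Quasisymmetry transfers this property to $v$.
\end{proof}

\begin{lemma}\label{lemScales}
Assume \eqref{H}, and let all balls below be contained in $B_R$.
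\begin{itemize}
\item[(a)] For every $m$ there is $A$ such that, if $0<\theta\le1/4$, $v\in H(B(x,s))$ and $\|v\|_{B(x,\theta s)}\ge\theta^m\|v\|_{B(x,s)}$, then $v$ is $A$-doubling in $B(x,2\theta s)$.
\item[(b)] For every $n\ge1$ there is $n'$ such that, for small $\rho$, every solution with $\|v\|_{B(x,\rho)}\le1$ and $\|v\|_{B(x,\rho^3)}\le\rho^{n'}$ satisfies $\|v\|_{B(x,5\rho^2)}\le\rho^n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $J=\lfloor\log_4(1/\theta)\rfloor$, so that $\theta^{-m}\le16^{mJ}$. Among the radii $4^j\theta s$, $0\le j\le J$, there are two consecutive ones for which the ratio of the norms of $v$ is at most $16^m$. Apply Lemma~\ref{lemDoubling}.

(b) Suppose $\|v\|_{B(x,5\rho^2)}>\rho^n\ge(5\rho)^{2n}$. By (a), $v$ is $A$-doubling in $B(x,10\rho^2)$ with $A=A(n)$. Hence $\|v\|_{B(x,\rho^3)}\ge A^{-\lceil\log_2(5/\rho)\rceil}\rho^n$, which exceeds $\rho^{n'}$ for a suitable $n'$.
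\end{proof}

\section{General scheme}\label{sec:scheme}
Assume \eqref{H}, fix $0<r_0<r_1<R$, and let $u_1,\dots,u_N\in H^1(B_R)$ be any solutions. Neutrality passes to linear combinations and holds for constants, so we may suppose that the $u_i$ are linearly independent modulo constants. By unique continuation and compactness, $\|\sum c_iu_i\|_{B(x,(R-r_1)/4)}$ is bounded below for $|c|=1$ and $|x|\le r_1$. Lemma~\ref{lemDoubling} therefore provides an integer $n_0$ such that, for small $\rho$,
\begin{equation}\label{gram}
\Big\|\sum_ic_iu_i\Big\|_{B(x,\rho^3)}\ge\rho^{n_0}|c|\qquad\mbox{for }c\in\R^N,\ |x|\le r_1.
\end{equation}

If $r_0\le r\le r_1$ and $\sigma$ is a conductivity equal to $\sigma^0$ outside $B_r$, let $u_i^\sigma\in u_i+H^1_0(B_R)$ solve \eqref{basic} in $B_R$. We measure the failure of neutrality by
\[
E(\sigma,r)=\Big(\sum_i\|\nabla e_i\|^2_{L^2(B_R\setminus B_r)}\Big)^{1/2},\qquad e_i=u_i^\sigma-u_i.
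\]
If $E(\sigma,r)=0$, then $e_i=0$ outside $B_r$. The aim of this section is to show that a small error can be removed exactly.

\begin{proposition}\label{propGlue}
For every integer $k\ge1$ and every $\eta\in(0,1)$ there is $\eps_0>0$ with the following property. If $\sigma$ is a conductivity equal to $\sigma^0$ outside $B_{r_0}$ and $E(\sigma,r_0)\le\eps_0$, then there is $\kappa\in\Cc(B_{r_1}\setminus\overline{B_{r_0}})$, with $\|\kappa\|_{C^k}\le\eta$, such that $(1+\kappa)\sigma$ is neutral for $u_1,\dots,u_N$ in $B_{r_1}$.
\end{proposition}

It matters that $\eps_0$ does not depend on $\sigma$. Accordingly, the constants $C$ and the smallness thresholds below are independent of $r$, $\rho$, $\eps$ and of the values of $\sigma$ in $B_r$.

We begin with the building block. Let $|x|\le r_1$, $b=B(x,\rho^3)$, $\hat b=B(x,\rho^2)$, and let $\kappa\in\Cc(b)$ satisfy $|\kappa|\le1/2$. For $v\in H(\hat b)$, let $v^\kappa\in v+H^1_0(\hat b)$ solve the equation with conductivity $(1+\kappa)\sigma^0$. The change in the Dirichlet-to-Neumann map of $\hat b$ is the symmetric form on $H(\hat b)$ given by
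\begin{equation}\label{defT}
T_\kappa(v,h)=\int_{\hat b}(1+\kappa)\sigma^0\nabla v^\kappa\cdot\nabla h-\int_{\hat b}\sigma^0\nabla v\cdot\nabla h=\int_b\kappa\sigma^0\nabla v^\kappa\cdot\nabla h.
\end{equation}
The following lemma, proved in Section~\ref{sec:neutral}, says that this form can be nearly prescribed.

\begin{lemma}\label{lemLocal}
Let $k,m\ge1$ be integers. There is $C$ such that the following holds for all sufficiently small $\rho,t>0$, uniformly in $x$. For every symmetric bilinear form $M$ on $H(b)$ of norm at most $t$, there is $\kappa\in\Cc(b)$ with $|\kappa|\le1/2$, $\|\kappa\|_{C^k}\le Ct^{1/2}\rho^{-3k}$ and
\[
|T_\kappa(v,h)-M(v,h)|\le C(t^{3/2}+\rho^m)\|v\|_{\hat b}\|h\|_{\hat b}\qquad\mbox{for }v,h\in H(\hat b).
\]
\end{lemma}

We now arrange such blocks on a sphere. Let $r_0\le r<r+2\rho\le r_1$ and $\sigma=\sigma^0$ outside $B_r$. Choose a maximal set of points $x_\nu\in\partial B_{r+\rho}$ with mutual distances at least $2\rho^2$. For small $\rho$ there are at most $\rho^{-2d}$ of them. The balls $\hat b_\nu=B(x_\nu,\rho^2)$ are disjoint, and we put $b_\nu=B(x_\nu,\rho^3)$. The balls $B(x_\nu,2\rho^2)$ cover the sphere, and the balls $B(x_\nu,5\rho^2)$ cover the thin shell
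\[
\Sigma=\{x:\ \big||x|-r-\rho\big|<\rho^2\}.
\]
We test the error against families $g=(g_1,\dots,g_N)$ of vector fields in $L^2(B_R\setminus B_{r+2\rho})$, extended by zero. Define $h_i\in H^1_0(B_R)$, depending linearly on $g$, by
\begin{equation}\label{defh}
\int_{B_R}\sigma\nabla h_i\cdot\nabla\varphi=\int_{B_R}g_i\cdot\nabla\varphi\qquad\mbox{for all }\varphi\in H^1_0(B_R).
\end{equation}
Taking $\varphi=h_i$ gives $\|h_i\|_{B_R\setminus B_r}\le C\|g\|_{L^2}$. Moreover $h_i$ is a solution in each ball $B(x_\nu,\rho)$. The next lemma cancels the error to first order.

\begin{lemma}\label{lemLinear}
There is an integer $n_2$ such that, if $\rho$ is small and $E(\sigma,r)\le\eps\le\rho^{n_2}$, then there are symmetric forms $M_\nu$ on $H(b_\nu)$, of norm at most $t=2\eps\rho^{-n_2}$, satisfying
\begin{equation}\label{linearstep}
\Big|\sum_i\int g_i\cdot\nabla e_i-\sum_{i,\nu}M_\nu(u_i,h_i)\Big|\le C\rho\eps\|g\|_{L^2}\qquad\mbox{for all }g.
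\end{equation}
\end{lemma}
\begin{proof}
Put $n_1=n_0+3d+3$. Let $n'$ correspond to $n=n_1+n_0+1$ in Lemma~\ref{lemScales}(b), and fix $n_2\ge\max(n',3)+n_0$. Write $\ell(g)=\sum_i\int g_i\cdot\nabla e_i$ and
\[
\Theta_\nu=\sum_i(u_i\otimes h_i+h_i\otimes u_i)\in H(b_\nu)\otimes H(b_\nu).
\]
As the $M_\nu$ range over the symmetric forms of Hilbert--Schmidt norm at most $t$, the functionals $g\mapsto\sum_{i,\nu}M_\nu(u_i,h_i)$ form a convex set with support function $\frac t2\sum_\nu\|\Theta_\nu\|$. By the Hahn--Banach theorem, it is enough to prove
\begin{equation}\label{dual}
\ell(g)\le\frac t2\sum_\nu\|\Theta_\nu\|+C\rho\eps\qquad\mbox{when }\|g\|_{L^2}=1.
\end{equation}
Since $\ell(g)\le\eps$, we may assume that $\|\Theta_\nu\|\le\rho^{n_2}$ for all $\nu$.

\emph{Step 1: on $\Sigma$, the $h_i$ are close to antisymmetric combinations of the $u_j$.} Fix $\nu$. Let $u^1,\dots,u^N$ be the basis dual to $u_1,\dots,u_N$ in their span in $H(b_\nu)$. By \eqref{gram}, $\|u^i\|_{b_\nu}\le\rho^{-n_0}$. Set $\tilde\beta_{ij}=-(h_j,u^i)_{b_\nu}$. Contracting $\Theta_\nu$ with $u^i$, and then with $u^j$, gives
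\[
\Big\|h_i-\sum_j\tilde\beta_{ij}u_j\Big\|_{b_\nu}\le\rho^{n_2-n_0},\qquad|\tilde\beta_{ij}+\tilde\beta_{ji}|\le\rho^{n_2-2n_0}.
\]
Let $\beta^\nu$ be the antisymmetric part of $\tilde\beta$, and let $v_i^\nu=h_i-\sum_j\beta^\nu_{ij}u_j$. Then
\[
|\beta^\nu|\le C\rho^{-n_0},\qquad\|v_i^\nu\|_{b_\nu}\le C\rho^{n_2-2n_0},\qquad\|v_i^\nu\|_{B(x_\nu,\rho)}\le C\rho^{-n_0}.
\]
Lemma~\ref{lemScales}(b), applied to $\rho^{n_0+1}v_i^\nu$, shows that $\|v_i^\nu\|_{B(x_\nu,5\rho^2)}\le\rho^{n_1}$.

If $|x_\nu-x_{\nu'}|<4\rho^2$, then $b_{\nu'}\subset B(x_\nu,5\rho^2)$. Applying \eqref{gram} to $v_i^\nu-v_i^{\nu'}$ on $b_{\nu'}$, we get $|\beta^\nu-\beta^{\nu'}|\le C\rho^{n_1-n_0}$. The sphere is connected, so any two centers are joined by a chain of at most $\rho^{-2d}$ such neighbors. Let $\beta$ be one of the $\beta^\nu$, and put $v_i=h_i-\sum_j\beta_{ij}u_j$. Summing the squared norms over the balls that cover $\Sigma$ gives $\|v_i\|_\Sigma\le C\rho^{n_1-n_0-3d}=C\rho^3$. The Poincar\'e constant of $\Sigma$ is bounded, because $\Sigma$ is uniformly bi-Lipschitz to the product of a sphere and a short interval. Thus there are constants $c_i$ with
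\begin{equation}\label{smallv}
\|v_i-c_i\|_{H^1(\Sigma)}\le C\rho^3.
\end{equation}

\emph{Step 2: by reciprocity, antisymmetric combinations barely contribute.} Let $\chi$ be a radial function that passes from $0$ to $1$ as one crosses $\Sigma$ outwards, is locally constant off $\Sigma$, and satisfies $|\nabla\chi|\le\rho^{-2}$. Consider the antisymmetric form
\[
W(v,w)=\int_\Sigma\sigma^0(v\nabla w-w\nabla v)\cdot\nabla\chi,\qquad|W(v,w)|\le C\rho^{-2}\|v\|_{H^1(\Sigma)}\|w\|_{H^1(\Sigma)}.
\]
Test \eqref{defh} with $\chi e_i$, and test the equation $\div(\sigma^0\nabla e_i)=0$ in $B_R\setminus\overline{B_r}$ with $\chi h_i$. Subtraction gives $\ell(g)=\sum_iW(e_i,h_i)$.

If $v$ and $w$ both solve the equation for $\sigma$ in $B_R$, or both solve the equation for $\sigma^0$, then $W(v,w)=0$; to see this, test with $(1-\chi)v$ and $(1-\chi)w$. Hence $W(e_i,1)=0$. Subtracting $W(u_i,u_j)=0$ from $W(u_i+e_i,u_j+e_j)=0$, we also obtain
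\[
W(e_i,u_j)-W(e_j,u_i)=-W(e_i,e_j).
\]
As $\beta$ is antisymmetric, it follows that
\[
\ell(g)=\sum_iW(e_i,v_i-c_i)-\frac12\sum_{i,j}\beta_{ij}W(e_i,e_j).
\]
Since $e_i$ vanishes on $\partial B_R$, we have $\|e_i\|_{H^1(\Sigma)}\le C\eps$. By \eqref{smallv}, $|\ell(g)|\le C\rho\eps+C\rho^{-n_0-2}\eps^2\le C\rho\eps$. This proves \eqref{dual}.
\end{proof}

\begin{lemma}\label{lemStep}
For every $k\ge1$ there are an integer $q_k$ and $\eps_k>0$ with the following property. Suppose that $\sigma=\sigma^0$ outside $B_r$, that $E(\sigma,r)\le\eps\le\eps_k$, and that $\rho=\eps^{1/q_k}$ satisfies $r_0\le r<r+2\rho\le r_1$. Then there is $\kappa\in\Cc(B_{r+2\rho}\setminus\overline{B_r})$ such that
\[
\|\kappa\|_{C^k}\le\rho,\qquad E((1+\kappa)\sigma,r+2\rho)\le\eps/2.
\]
\end{lemma}
\begin{proof}
Take $q=q_k=3n_2+6k+4$ and $m=q+1$. Then $t=2\eps\rho^{-n_2}=2\rho^{q-n_2}$ satisfies
\begin{equation}\label{exponents}
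t^{3/2}+\rho^m\le C\rho\eps\le Ct,\qquad t^{1/2}\rho^{-3k}\le C\rho^2.
\end{equation}
Apply Lemma~\ref{lemLocal} to the forms $M_\nu$ of Lemma~\ref{lemLinear}. We obtain $\kappa_\nu\in\Cc(b_\nu)$ and forms $T_\nu=T_{\kappa_\nu}$ of norm at most $Ct$ on $H(\hat b_\nu)$. Put $\kappa=\sum\kappa_\nu$ and $\sigma'=(1+\kappa)\sigma$. The supports are disjoint, so $\|\kappa\|_{C^k}\le C\rho^2\le\rho$ when $\eps_k$ is small.

In each $\hat b_\nu$, replace $u_i^{\sigma'}$ by the solution for $\sigma^0$ with the same trace, and write the resulting function as $u_i^\sigma+z_i$. Then $z_i\in H^1_0(B_R)$ is a solution in each $\hat b_\nu$. For every $\varphi\in H^1_0(B_R)$ that is a solution in each $\hat b_\nu$, the equations for $u_i^{\sigma'}$ and $u_i^\sigma$, together with \eqref{defT}, give
\begin{equation}\label{eqz}
\int_{B_R}\sigma\nabla z_i\cdot\nabla\varphi=-\sum_\nu T_\nu(u_i+e_i+z_i,\varphi).
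\end{equation}
The choice $\varphi=z_i$ shows that $\|z_i\|_{B_R\setminus B_r}\le Ct$ for small $t$. Next let $\|g\|_{L^2}=1$ and take $\varphi=h_i$. Using \eqref{defh}, Lemma~\ref{lemLocal} and the Cauchy--Schwarz inequality over the disjoint balls $\hat b_\nu$, we find
\[
\int g_i\cdot\nabla z_i=-\sum_\nu M_\nu(u_i,h_i)+O(t^{3/2}+\rho^m+t\eps+t^2).
\]
Outside $B_{r+2\rho}$ we have $u_i^{\sigma'}-u_i=e_i+z_i$. So \eqref{linearstep} and \eqref{exponents} imply $E(\sigma',r+2\rho)\le C\rho\eps$, which is at most $\eps/2$ when $\eps_k$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propGlue}]
For large $j$, let $k(j)$ be the largest integer $k'\le j$ such that $2^{-j}\le\eps_{k'}$ and $2^{-j/q_{k'}}\le j^{-2}$. Then $k(j)\to\infty$. Choose $j_0$ so that $k(j)\ge k$ for $j\ge j_0$ and $2\sum_{j\ge j_0}j^{-2}<\min(\eta,r_1-r_0)$. Set $\eps_0=2^{-j_0}$.

Starting from $\sigma$ and $r=r_0$, apply Lemma~\ref{lemStep} successively for $j=j_0,j_0+1,\dots$, with $\eps=2^{-j}$ and with $k(j)$ in place of $k$. The radii increase to some $r_\infty<r_1$. The perturbations $\kappa_j$ have disjoint supports and $\|\kappa_j\|_{C^{k(j)}}\le j^{-2}$. Their sum $\kappa$ therefore converges in $C^\infty$, and $\|\kappa\|_{C^k}\le\eta$. The conductivities converge uniformly to $(1+\kappa)\sigma$, so the corresponding potentials converge in $H^1(B_R)$. Hence $E((1+\kappa)\sigma,r_\infty)=0$.
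\end{proof}

\section{Construction of neutral conductivities}\label{sec:neutral}
It remains to prove Lemma~\ref{lemLocal}. The compactness argument below leads to matrix coefficients, so we allow them from the start. Let $a$ be a measurable symmetric matrix field on $\R^d$ with $\lambda\le a\le\lambda^{-1}$. Let $U$ be a ball or $\R^d$, and let $\dot H^1_0(U)$ be the completion of $\Cc(U)$ in the norm $\|\nabla\cdot\|_{L^2}$. Let $p_1,\dots,p_n$ solve $\div(a\nabla p)=0$ in a connected open set $O\subset U$. For $\kappa\in\Cc(O)$, define $\tilde p_i\in\dot H^1_0(U)$ by
\[
\int a\nabla\tilde p_i\cdot\nabla\varphi=-\int\kappa\,a\nabla p_i\cdot\nabla\varphi=\int(\nabla\kappa\cdot a\nabla p_i)\,\varphi\qquad\mbox{for all }\varphi\in\dot H^1_0(U).
\]
We introduce a linear and a quadratic map with values in $S^n$:
\begin{equation}\label{defLQ}
(L\kappa)_{ij}=\int\kappa\,a\nabla p_i\cdot\nabla p_j,\qquad Q(\kappa)_{ij}=-\int a\nabla\tilde p_i\cdot\nabla\tilde p_j.
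\end{equation}
They are the first two Taylor coefficients of the response to the perturbation $\kappa a$. The directions missed by $L$ are described by the following function.

\begin{lemma}\label{lemPhi}
Suppose that $p=(p_1,\dots,p_n)^\top$ has components that are linearly independent modulo constants, and that $\alpha\in S^n\setminus\{0\}$ satisfies $\alpha\cdot L\kappa=0$ for all $\kappa\in\Cc(O)$. Then the continuous function
\[
\phi(x,y)=(p(x)-p(y))^\top\alpha\,(p(x)-p(y))
\]
is not identically zero on $O\times O$, and $\div(a\nabla\phi(\cdot,y))=0$ in $O$ for every $y\in O$.
\end{lemma}
\begin{proof}
The $p_i$ are continuous by De Giorgi's theorem \cite[Chapter~8]{GT}. By the product rule, $\div(a\nabla\phi(\cdot,y))=2\sum\alpha_{ij}\,a\nabla p_i\cdot\nabla p_j=0$. For fixed $y$, the vectors $p(x)-p(y)$ span $\R^n$, and
\[
2(p(x)-p(y))^\top\alpha\,(p(x')-p(y))=\phi(x,y)+\phi(x',y)-\phi(x,x').
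\]
So $\phi\equiv0$ would force $\alpha=0$.
\end{proof}

\subsection{The case of a constant conductivity}
\begin{proposition}\label{propConst}
In the situation of Lemma~\ref{lemPhi}, suppose that $a$ is constant and $U=\R^d$. Then $\alpha\cdot Q$ is positive definite on subspaces of $\Cc(O)$ of arbitrarily large dimension.
\end{proposition}
\begin{proof}
After a linear change of variables we may take $a=I$. Let $G$ be the fundamental solution of $-\Delta$, and put $f=\Delta\kappa$. Then $\tilde p_i=G*(\nabla\kappa\cdot\nabla p_i)$ and $2\nabla\kappa\cdot\nabla p_i=\Delta(\kappa p_i)-fp_i$. Therefore
\[
-4Q(\kappa)_{ij}=\int\nabla(\kappa p_i)\cdot\nabla(\kappa p_j)+2\int\kappa fp_ip_j+\iint f(x)f(y)G(x-y)p_i(x)p_j(y).
\]
The function $F=p^\top\alpha p$ is harmonic, so
\[
\sum\alpha_{ij}\int\nabla(\kappa p_i)\cdot\nabla(\kappa p_j)=-\int\kappa fF-\frac12\int\nabla(\kappa^2)\cdot\nabla F=-\int\kappa fF.
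\]
Also $\int\kappa fF=-\iint f(x)f(y)G(x-y)F(x)$, because $G*f=-\kappa$. Since $\phi(x,y)=F(x)+F(y)-2p(x)^\top\alpha p(y)$, these identities combine to
\begin{equation}\label{hessian}
\alpha\cdot Q(\kappa)=\frac18\iint\Delta\kappa(x)\,\Delta\kappa(y)\,G(x-y)\,\phi(x,y)\,dx\,dy.
\end{equation}

Expand $\phi(y+z,y)=\sum_{l\ge1}P_l(y;z)$, where $P_l(y;\cdot)$ is a homogeneous harmonic polynomial of degree $l$. Since $\phi$ is analytic and nonzero, there is a least $l$ for which $P_l\not\equiv0$. Choose $x_0\in O$ with $P=P_l(x_0;\cdot)\ne0$. As $s\to0$,
\[
s^{-l}\phi(x_0+sx,x_0+sy)\longrightarrow P(x-y)
\]
locally uniformly. The symmetry of $\phi$ shows that $l$ is even. For $\kappa\in\Cc(\R^d)$, put $\kappa_s=\kappa((\cdot-x_0)/s)$. By \eqref{hessian},
\begin{equation}\label{limitform}
s^{2-d-l}\,\alpha\cdot Q(\kappa_s)\longrightarrow\frac18\iint\Delta\kappa(x)\,\Delta\kappa(y)\,(PG)(x-y)\,dx\,dy.
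\end{equation}
When $d=2$, rescaling $G$ produces an additive constant. It contributes nothing, as $\phi$ is harmonic in $x$.

Because $P$ is harmonic, the Fourier transform of $PG$ away from the origin is
\[
P(i\partial_\xi)|\xi|^{-2}=(-2i)^l\,l!\,P(\xi)\,|\xi|^{-2-2l}.
\]
This function is real, even and has mean zero on the unit sphere. It is therefore positive on a nonempty symmetric open cone. The limit form in \eqref{limitform} is positive definite on the infinite-dimensional space of real Schwartz functions whose Fourier transforms are compactly supported in this cone. The form is continuous on the Schwartz space, so it is also positive definite on subspaces of $\Cc(\R^d)$ of any finite dimension. On a fixed such subspace the convergence in \eqref{limitform} is that of finite matrices. Taking $s$ small completes the proof.
\end{proof}

\subsection{The general case}
We need a version of Proposition~\ref{propConst} that is uniform in the coefficient and in the solutions. We use H-convergence \cite{MT} in the following form. Every sequence of symmetric fields with $\lambda\le a^l\le\lambda^{-1}$ has a subsequence with an H-limit $a$ in the same class. If $v^l\rightharpoonup v$ in $H^1_{\rm loc}$ of an open set and $\div(a^l\nabla v^l)$ converges strongly in $H^{-1}_{\rm loc}$ of that set, then $a^l\nabla v^l\rightharpoonup a\nabla v$ in $L^2_{\rm loc}$. For two such sequences, $a^l\nabla v^l\cdot\nabla w^l\to a\nabla v\cdot\nabla w$ as distributions. H-convergence is local, and if $a^l$ converges in $L^1_{\rm loc}$, then that limit is the H-limit.

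Fix $\lambda$, $A$ and $n$. A \emph{configuration} consists of a field $a$ as above, a set $U=B_\Lambda$ with $2\le\Lambda\le\infty$, and solutions $p_1,\dots,p_n\in H^1(B_2)$ of $\div(a\nabla p)=0$ with two properties. They are orthonormal for the form $\int_{B_1}a\nabla p\cdot\nabla p'$, and all their linear combinations are $A$-doubling in $B_2$ for the energy $a\nabla p\cdot\nabla p$. We consider $L$ and $Q$ on $\Cc(B_1)$. Both are bounded with respect to $\|\cdot\|_\infty$, uniformly over configurations.

\begin{proposition}\label{propUniform}
For every integer $J\ge1$ there are a finite-dimensional space $X\subset\Cc(B_1)$ and numbers $c,\Lambda_0>0$ with the following property. For every configuration with $\Lambda\ge\Lambda_0$ and every unit $\alpha\in S^n$, either $\alpha\cdot L\zeta\ge c$ for some $\zeta\in X$ with $\|\zeta\|_\infty=1$, or $\alpha\cdot Q(\xi)\ge c\|\xi\|_\infty^2$ on a $J$-dimensional subspace of $X$.
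\end{proposition}
\begin{proof}
We first show that a sequence of configurations with $\Lambda^l\to\infty$ (the value $\infty$ being allowed) has a subsequence for which $L^l$ and $Q^l$ converge pointwise to the maps $L$ and $Q$ of a configuration with $U=\R^d$.

By the doubling property, the $p_i^l$ are bounded in $H^1(B_2)$ modulo constants. We may assume that they converge weakly to $p_i$ and that $a^l$ H-converges to $a$. The energy densities of linear combinations converge weakly as measures in $B_2$, and their limits are absolutely continuous. Thus the energy converges on balls compactly contained in $B_2$ and is lower semicontinuous on the other balls in $B_2$. It follows that orthonormality and doubling pass to the limit, and that $L^l\kappa\to L\kappa$.

The sources $f_i^l=\nabla\kappa\cdot a^l\nabla p_i^l$ have mean zero and fixed compact support. They converge weakly in $L^2$, hence strongly in $H^{-1}$. The gradients of the $\tilde p_i^l$, extended by zero, are bounded in $L^2(\R^d)$. Any weak limit of $\tilde p_i^l$ in $H^1_{\rm loc}$ modulo constants belongs to $\dot H^1_0(\R^d)$ and solves the limit equation, so it equals $\tilde p_i$. By Rellich's theorem, $Q^l(\kappa)_{ij}=-\int f_i^l\tilde p_j^l\to Q(\kappa)_{ij}$.

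Call a configuration with $U=\R^d$, together with a unit $\alpha$, \emph{degenerate} if $\alpha\cdot L=0$ and $\alpha\cdot Q$ is not positive definite on any $J$-dimensional subspace of $\Cc(B_1)$. This property passes to the limits just described. Choose increasing finite-dimensional spaces $X_l\subset\Cc(B_1)$ whose union is dense for $\|\cdot\|_\infty$. If the proposition failed for $X=X_l$, $c=1/l$ and $\Lambda_0=l$, for every $l$, a subsequence of counterexamples would converge to a degenerate pair. Indeed, a $J$-dimensional subspace on which the limit form is positive definite could be perturbed into some $X_l$.

Let $y\in B_1$ be a Lebesgue point of the coefficient $a$ of this degenerate pair. Rescale $B(y,s)$ to $B_1$, with $s$ small. By the doubling property, the rescaled $p_i$ are still linearly independent modulo constants in $B_1$. Orthonormalize them, transform $\alpha$ accordingly, and normalize it. This gives another degenerate pair, with the same $\lambda$ and $A$. As $s\to0$, the coefficients converge in $L^1_{\rm loc}$ to the constant $a(y)$. We thus obtain a degenerate pair with a constant coefficient, in contradiction with Proposition~\ref{propConst}.
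\end{proof}

The next lemma is a quantitative variant of the index condition for openness in \cite[Chapter~20]{AS}. We give a direct proof.

\begin{lemma}\label{lemQuadratic}
Let $X$ be a finite-dimensional normed space and $Y$ a Euclidean space of dimension $K$. Let $L:X\to Y$ be linear, let $Q:X\to Y$ be quadratic, and let $c>0$. Assume that, for every unit $\alpha\in Y$, either $\alpha\cdot L\zeta\ge c$ for some unit $\zeta$, or $\alpha\cdot Q(\xi)\ge c|\xi|^2$ on a subspace of dimension $(K+1)^2$. Then every $y\in Y$ can be written as
\[
y=L\zeta+Q(\xi),\qquad L\xi=0,\qquad|\zeta|+|\xi|^2\le2(K+1)|y|/c.
\]
\end{lemma}
\begin{proof}
Write $Q(\cdot,\cdot)$ for the polarization of $Q$. Minimize
\[
\Big|y-L\zeta-\sum_jQ(\xi_j)\Big|+\frac c2\Big(|\zeta|+\sum_j|\xi_j|^2\Big)
\]
over $\zeta\in X$ and $\xi_1,\dots,\xi_{K+1}\in\ker L$ such that $Q(\xi_i,\xi_j)=0$ for $i\ne j$. The minimum is attained and is at most $|y|$. Suppose that the residual $y-L\zeta-\sum Q(\xi_j)$ of a minimizer is nonzero, and let $\alpha$ be its direction.

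In the first alternative, a small change of $\zeta$ lowers the functional. In the second, the subspace contains a unit vector $\xi$ with $L\xi=0$ and $Q(\xi,\xi_j)=0$ for all $j$, since these are at most $K(K+2)$ linear conditions. Adjoining $\xi_{K+2}=\sqrt s\,\xi$ lowers the functional by at least $cs/2-O(s^2)$. By Carath\'eodory's theorem for cones, the sum of the $K+2$ vectors $(Q(\xi_j),|\xi_j|^2)\in Y\times\R$ is a nonnegative combination of $K+1$ of them. After rescaling the corresponding $\xi_j$, we get an admissible family with the lower value.

Both cases contradict minimality, so the residual vanishes. Now take $\xi=\sum\xi_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
We separate the solutions that are appreciable on $b$ from the others, as in \cite{BL}. The restriction operator $H(\hat b)\to H(b)$ is compact by Caccioppoli's inequality. Let $\mathcal P\subset H(\hat b)$ be the span of its singular vectors with singular value at least $\rho^m$. Every $v\in H(\hat b)$ splits as $v=p+v'$, where
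\begin{equation}\label{split}
p\in\mathcal P,\qquad\|p\|_b\le\|v\|_{\hat b},\qquad\|v'\|_b\le\rho^m\|v\|_{\hat b}.
\end{equation}
By Lemma~\ref{lemScales}(a), all elements of $\mathcal P$ are $A$-doubling in $2b$, with $A=A(m)$.

Rescale $b$ to $B_1$, so that $\hat b$ becomes $U=B_{1/\rho}$, and extend the coefficient by a constant outside $U$. For $p\in\mathcal P$ with mean zero on $B_2$, doubling and Caccioppoli's inequality give $\|\nabla p\|_{L^2(B_2)}\le C\|p\|_{L^2(B_2)}$. By the min-max principle for the Neumann Laplacian, $n=\dim\mathcal P$ is bounded independently of $x$ and $\rho$. If $n=0$, take $\kappa=0$. Otherwise a basis of $\mathcal P$ that is orthonormal on $b$ defines a configuration, and $M|_{\mathcal P\times\mathcal P}$ is a matrix $y\in S^n$ with $|y|\le Ct$.

For $\|\kappa\|_\infty\le1/2$, the basic energy estimate shows that $\|v^\kappa-v\|_{\hat b}\le2\|\kappa\|_\infty\|v\|_b$ and $\|p_i^\kappa-p_i-\tilde p_i\|_{\hat b}\le2\|\kappa\|_\infty^2$. Inserting these bounds in \eqref{defT}, we obtain
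\begin{gather}
|T_\kappa(v,h)|\le2\|\kappa\|_\infty\|v\|_b\|h\|_b,\label{Tbound}\\
T_\kappa(p_i,p_j)=(L\kappa)_{ij}+Q(\kappa)_{ij}+O(\|\kappa\|_\infty^3).\label{Taylor}
\end{gather}
Apply Proposition~\ref{propUniform} with $J=(\dim S^n+1)^2$, and then Lemma~\ref{lemQuadratic}. For small $\rho$ we find $\xi,\zeta\in X$ with
\[
L\xi=0,\qquad L\zeta+Q(\xi)=y,\qquad\|\xi\|_\infty\le Ct^{1/2},\qquad\|\zeta\|_\infty\le Ct.
\]
Put $\kappa=\xi+\zeta$. By \eqref{Taylor}, $T_\kappa-M$ has norm at most $Ct^{3/2}$ on $\mathcal P$ equipped with $\|\cdot\|_b$. By \eqref{split} and \eqref{Tbound}, the remaining terms are at most $C\rho^m\|v\|_{\hat b}\|h\|_{\hat b}$. Finally, $X$ is one of finitely many fixed finite-dimensional spaces. So $\|\kappa\|_{C^k}\le Ct^{1/2}$ in the rescaled variables, and $\|\kappa\|_{C^k}\le Ct^{1/2}\rho^{-3k}$ in the original ones.
\end{proof}

Proposition~\ref{propGlue} is now fully proved, and we can state the main results on neutrality.

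\begin{theorem}\label{thmSmall}
Let $d\ge2$ and let $\sigma^0$ be a conductivity satisfying \eqref{H}. Let $u_1,\dots,u_N\in H^1(B_R)$ be any solutions. For every $0<r_1<R$, every $k\ge1$ and every $\eta\in(0,1)$, there is $\kappa\in\Cc(B_{r_1})$ with
\[
0<\|\kappa\|_{C^k}\le\eta
\]
such that $(1+\kappa)\sigma^0$ is neutral for $u_1,\dots,u_N$ in $B_{r_1}$. In particular, for any finite family of currents in the CM, the PEM or the CEM, one can arrange that $\sigma^0$ and $(1+\kappa)\sigma^0$ produce the same potentials throughout $D\setminus B_{r_1}$.
\end{theorem}
\begin{proof}
Fix $0<r_0<r_1$ and any nonzero $\kappa_0\in\Cc(B_{r_0})$. The conductivity $\sigma=(1+s\kappa_0)\sigma^0$ satisfies $E(\sigma,r_0)=O(s)$. For small $s>0$, Proposition~\ref{propGlue} provides a correction $\kappa'$ supported outside $B_{r_0}$. Take $\kappa=s\kappa_0+\kappa'$.
\end{proof}

\begin{theorem}\label{thmCloak}
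Let $\sigma^0$ and $u_1,\dots,u_N$ be as in Theorem~\ref{thmSmall}. Let $0<r_0<r_1<R$, and let $\sigma^1$ be any conductivity on $B_{r_0}$. There is a conductivity $\sigma$ that equals $\sigma^1$ in $B_{r_0}$ and is neutral for $u_1,\dots,u_N$ in $B_{r_1}$. If $\sigma^0\in C^\infty(B_R)$ and $\sigma^1\in C^\infty(\overline{B_{r_0}})$, then $\sigma$ can be chosen in $C^\infty(B_R)$.
\end{theorem}
\begin{proof}
Fix $r_0<r'<r''<r_1$. By Proposition~\ref{propGlue}, applied with $r''$ in place of $r_0$, it suffices to make $E(\sigma,r'')$ arbitrarily small with $\sigma=\sigma^1$ in $B_{r_0}$ and $\sigma=\sigma^0$ outside $B_{r'}$. This is achieved by the approximate cloaks of \cite{KSVW,GKLU}, and we include the argument.

For small $\tau$, put $\mu=r_0/\tau$. Define $a(x)=\mu^{d-2}\sigma^1(\mu x)$ in $B_\tau$ and $a=\sigma^0$ elsewhere. The lower bound of $a$ is independent of $\tau$. Points have zero capacity, so there are Lipschitz cutoffs $0\le\psi_\tau\le1$, supported in $B_{r_0}$ and equal to $1$ on $B_\tau$, that tend to $0$ in $H^1$. Since $u_i$ is locally bounded, $v=(1-\psi_\tau)u_i$ tends to $u_i$ in $H^1(B_R)$. As $v=0$ on $B_\tau$, the function $z=u_i^a-v\in H^1_0(B_R)$ satisfies
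\[
\int a|\nabla z|^2=-\int\sigma^0\nabla v\cdot\nabla z=-\int\sigma^0\nabla(v-u_i)\cdot\nabla z.
\]
Hence $u_i^a\to u_i$ in $H^1(B_R)$ as $\tau\to0$. Fix a small $\tau$.

Let $\Phi$ be a radial bi-Lipschitz map of $B_R$ onto itself, equal to $x\mapsto\mu x$ on $B_\tau$ and to the identity outside $B_{r'}$. The matrix conductivity
\[
a_*=\big(D\Phi\,a\,D\Phi^\top/|\det D\Phi|\big)\circ\Phi^{-1}
\]
equals $\sigma^1$ in $B_{r_0}$ and $\sigma^0$ outside $B_{r'}$. Its potentials $u_i^a\circ\Phi^{-1}$ equal $u_i^a$ outside $B_{r'}$.

By the theorem of Marino and Spagnolo \cite{MS}, every symmetric uniformly elliptic matrix field is the H-limit of scalar conductivities with common positive bounds. Apply this to $a_*$ in $B_{r'}\setminus\overline{B_{r_0}}$, and keep $\sigma^1$ and $\sigma^0$ elsewhere. By locality, the resulting potentials converge to those of $a_*$ in $L^2(B_R)$. By Caccioppoli's inequality, they converge in $H^1(B_R\setminus\overline{B_{r''}})$. This gives the required scalar $\sigma$.

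In the smooth case, before applying Proposition~\ref{propGlue}, approximate $\sigma$ almost everywhere by smooth conductivities with common positive bounds and with the same values in $B_{r_0}$ and outside $B_{r'}$. The potentials then converge in $H^1(B_R)$.
\end{proof}

\begin{remark}
The finiteness of the family of currents cannot be dropped. By \cite{AP,CR}, currents with dense span determine the conductivity when $D$ is a simply connected planar domain, and among Lipschitz conductivities when $d\ge3$.
\end{remark}

\section{Construction of invisible conductivities without regularity}\label{sec:rough}
We now let $d\ge3$ and drop \eqref{H}. Fix a ball $B\Subset D$; all perturbations will be supported in $B$. A combination of the $u_i$ that is constant in $B$ belongs to the kernel of $\mathscr M(\sigma)$ for every such perturbation. If all the $u_i$ are constant in $B$, there is nothing to prove. We may therefore assume that $N\ge1$ and that the components of $p=(u_1,\dots,u_N)^\top$ are linearly independent modulo constants in $B$. By De Giorgi's theorem they are H\"older continuous on $\overline B$, with some exponent $\gamma\in(0,1)$. Define $L$ on $\Cc(B)$ by \eqref{defLQ}, with $a=\sigma^0$, and put
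\[
P(x,y)=(p(x)-p(y))(p(x)-p(y))^\top\in S^N.
\]

\begin{lemma}\label{lemCone}
There are a finite-dimensional space $X\subset\Cc(B)$ and pairwise disjoint nondegenerate segments $[x_\nu,y_\nu]\subset B$, $1\le\nu\le J$, with $J\ge1$, such that
\[
\Psi(\kappa,s)=L\kappa+\sum_\nu s_\nu P(x_\nu,y_\nu)
\]
maps $X\times[0,\infty)^J$ onto $S^N$.
\end{lemma}
\begin{proof}
Suppose that the convex cone generated by the range of $L$ and by all the $P(x,y)$ is not $S^N$. Then some $\alpha\ne0$ annihilates the range of $L$ and satisfies $\phi(x,y)=\alpha\cdot P(x,y)\ge0$ on $B\times B$. By Lemma~\ref{lemPhi}, $\phi(\cdot,y)$ is a nonnegative solution that vanishes at $y$. Harnack's inequality \cite[Chapter~8]{GT} gives $\phi\equiv0$, contrary to the same lemma.

So the cone is $S^N$, and $0$ lies in the interior of the convex hull of finitely many generators. We may include at least one pair of points among them. The property persists when the points are moved slightly. Since $d\ge3$, such a move makes the segments nondegenerate and disjoint.
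\end{proof}

We realize the matrices $P(x_\nu,y_\nu)$ by wires. Let $0<\tau<\eta$ be small. Let $Z_\nu$ be the right circular cylinder with axis $[x_\nu,y_\nu]$ and radius $\tau$, and let $S_\tau$ be the area of its cross-section. For $\Gamma>0$, put
\[
\omega_\nu=\frac{|x_\nu-y_\nu|}{S_\tau}\,\mathbf 1_{Z_\nu}+\Gamma\,\mathbf 1_{B(x_\nu,\eta)\cup B(y_\nu,\eta)}.
\]
This is a wire of unit conductance with a highly conducting contact at each end. With $t=\eta^{d-2+\gamma}$, define
\[
\sigma_{\kappa,s}=(1+t\kappa)\sigma^0+t\sum_\nu s_\nu\omega_\nu.
\]

\begin{lemma}\label{lemWires}
Let $(\kappa,s)$ range over a bounded subset of $X\times[0,\infty)^J$. There is $C$ such that, for every small $\eta$, one can choose $\tau$ and then any sufficiently large $\Gamma$ so that, on this set,
\[
\big|t^{-1}\mathscr M(\sigma_{\kappa,s})+\Psi(\kappa,s)\big|\le C\eta^\gamma.
\]
\end{lemma}
\begin{proof}
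Let $u=c^\top p$ with $|c|=1$, and put $d_\nu=u(y_\nu)-u(x_\nu)$. By \eqref{varprin}, $-c^\top\mathscr M(\sigma_{\kappa,s})c$ is the minimum over $\mathcal X$ of
\[
I(\varphi)=\mathcal E(\varphi,\varphi)+t\int\kappa\sigma^0|\nabla(u+\varphi)|^2+t\sum_\nu s_\nu\int\omega_\nu|\nabla(u+\varphi)|^2.
\]
We compare this minimum with $tc^\top\Psi(\kappa,s)c=t\int\kappa\sigma^0|\nabla u|^2+t\sum s_\nu d_\nu^2$.

\emph{Upper bound.} For each endpoint $z$, take a cutoff $\chi_z$ equal to $1$ on $B(z,\eta)$, supported in $B(z,2\eta)$, with $|\nabla\chi_z|\le C/\eta$. Put $u'=u+\sum_z\chi_z(u(z)-u)$. H\"older continuity and Caccioppoli's inequality give $\|u'-u\|_B^2\le C\eta^{d-2+2\gamma}=Ct\eta^\gamma$.

Let $\ell_\nu$ be the continuous function of the axial coordinate of $Z_\nu$ that equals $u(x_\nu)$ up to distance $\eta$ from $x_\nu$, equals $u(y_\nu)$ from distance $\eta$ before $y_\nu$ onwards, and is affine in between. A segment has zero capacity when $d\ge3$. So there are Lipschitz cutoffs $0\le\psi_\nu\le1$, equal to $1$ on $Z_\nu$ and supported within distance $\eta$ of its axis, that tend to $0$ in $H^1$ as $\tau\to0$. The function
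\[
v=u'+\sum_\nu\psi_\nu(\ell_\nu-u')
\]
is constant on each contact and equals $\ell_\nu$ on $Z_\nu$. Hence $\int\omega_\nu|\nabla v|^2=(1+O(\eta))d_\nu^2$ for every $\Gamma$. As $\ell_\nu-u'$ is bounded, $v\to u'$ in $H^1(B)$ when $\tau\to0$. The convergence is uniform in $c$ by linearity. Fix $\tau$ so that $\|v-u\|_B^2\le Ct\eta^\gamma$. Since $v-u$ has compact support in $B$, we get
\[
I(v-u)\le tc^\top\Psi(\kappa,s)c+Ct\eta^\gamma.
\]

\emph{Lower bound.} For $w\in H^1(B)$, let $[w]_\nu$ be the mean of $w$ over $B(y_\nu,\eta)$ minus its mean over $B(x_\nu,\eta)$. The squared difference of the means of $w$ over the two bases of $Z_\nu$ is at most $S_\tau^{-1}|x_\nu-y_\nu|\int_{Z_\nu}|\nabla w|^2$. By the trace and Poincar\'e inequalities, the squared difference of the means over a base and over its contact is at most $C(\eta,\tau)$ times the Dirichlet integral of $w$ over that contact. The Cauchy--Schwarz inequality now gives, for large $\Gamma$,
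\[
[w]_\nu^2\le(1+\eta)\int\omega_\nu|\nabla w|^2.
\]
We have $[u]_\nu=d_\nu+O(\eta^\gamma)$, and $|[\varphi]_\nu|\le C\eta^{1-d/2}\|\varphi\|_B$ by Sobolev's inequality. Since $\mathcal E(\varphi,\varphi)\ge\|\varphi\|_B^2$, it follows for small $\eta$ that
\begin{align*}
I(\varphi)&\ge tc^\top\Psi(\kappa,s)c-Ct\eta^\gamma+\tfrac12\|\varphi\|_B^2-Ct\eta^{1-d/2}\|\varphi\|_B\\
&\ge tc^\top\Psi(\kappa,s)c-Ct\eta^\gamma-Ct^2\eta^{2-d}.
\end{align*}
As $t\eta^{2-d}=\eta^\gamma$, the two bounds prove the lemma.
\end{proof}

Together with Theorem~\ref{thmSmall}, these lemmas give invisibility for every reference conductivity.

\begin{theorem}\label{thmAll}
Let $d\ge2$, let $\sigma^0$ be any conductivity on $D$, and consider finitely many current patterns in one of the models of Section~\ref{sec:setting}. For every nonempty open set $\Om\subset D$ there is a conductivity $\sigma$ such that $\sigma-\sigma^0\not\equiv0$, the support of $\sigma-\sigma^0$ is a compact subset of $\Om$, and
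\[
\mathscr M(\sigma)=0.
\]
\end{theorem}
\begin{proof}
For $d=2$ this follows from Theorem~\ref{thmSmall}. Let $d\ge3$ and choose $B\Subset\Om$. By Lemma~\ref{lemCone}, $-\sum_\nu P(x_\nu,y_\nu)$ is a value of $\Psi$ on $X\times[0,\infty)^J$. So $\Psi$ has a zero at which all $s_\nu\ge1$. As $\Psi$ is linear and onto, there is an affine map $Y\mapsto(\kappa(Y),s(Y))$ on a closed ball $\mathbb B\subset S^N$ centered at $0$ such that
\[
\Psi(\kappa(Y),s(Y))=Y,\qquad s_\nu(Y)\ge1/2.
\]
Choose $\eta$ small, then $\tau$ and $\Gamma$ as in Lemma~\ref{lemWires}, with $t|\kappa(Y)|\le1/2$ and $t\Gamma>\|\sigma^0\|_\infty$. The continuous map
\[
Y\longmapsto Y+t^{-1}\mathscr M(\sigma_{\kappa(Y),s(Y)})
\]
has size $O(\eta^\gamma)$, so it sends $\mathbb B$ into itself. By Brouwer's theorem it has a fixed point, and the corresponding conductivity $\sigma$ satisfies $\mathscr M(\sigma)=0$. On the contacts, $\sigma\ge\frac12\sigma^0+\frac12t\Gamma>\sigma^0$. Hence $\sigma\not\equiv\sigma^0$.
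\end{proof}

\section{Concluding remarks}
A finite system of electrodes does not determine any conductivity among isotropic conductivities, in any dimension and on any open set. In the plane, and for Lipschitz conductivities in higher dimensions, the ambiguity remains when the voltages are known on the whole boundary. It then occurs for arbitrarily small smooth relative perturbations, and the data put no restriction at all on the conductivity in a given interior ball. Some prior information, as in \cite{AlSa,Har19,Har26}, is therefore necessary for uniqueness with finitely many currents.

One case is only partly settled. If $d\ge3$ and $\sigma^0$ is merely bounded, Theorem~\ref{thmAll} yields invisibility through a perturbation of high contrast. We have not shown that this perturbation can be taken small or neutral: our proof of Theorem~\ref{thmSmall} depends on Lemma~\ref{lemDoubling}, which fails for general bounded coefficients in these dimensions. Also, unlike the method of \cite{CHS}, our arguments rely on compactness and do not provide a numerical algorithm.

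\end{document}
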